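# A short proof that diameter three separates unit cubes from unit balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng proved that deciding whether an intersection graph has diameter at most 3 is quadratically hard for unit balls in ℝ³, but can be done in about $n^{2-1/13}$ time for unit cubes. They also showed that diameter 2 for unit cubes takes near-linear time. We give short proofs of all three statements, using only range trees. Our diameter-3 algorithm is deterministic and runs in $\tilde O(n^{7/4})$ time.

## 1. Introduction

Diameter-$k$ asks whether the intersection graph of $n$ given objects has diameter at most $k$. Objects are closed, cubes are axis-parallel, and $\tilde O$ hides polylogarithmic factors. Algorithms run on the real RAM.

The Orthogonal Vectors (OV) problem asks whether two lists of $M$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one vector from each list. The OV hypothesis rules out time $M^{2-\varepsilon}\,\mathrm{poly}(d)$ for every $\varepsilon>0$.

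**Previous results.** Bringmann et al. [2] proved OV-hardness of computing the diameter for unit balls and unit cubes in ℝ³, using instances whose diameter grows with $n$. The main theorem of Chan et al. [3, Theorem 1.1] says that, in ℝ³:

- Diameter-2 for unit cubes can be solved in $\tilde O(n)$ time.
- Diameter-3 for unit cubes can be solved in $\tilde O(n^{2-1/13})$ time. The algorithm is randomized.
- Diameter-3 for unit balls has no $O(n^{2-\varepsilon})$-time algorithm under the OV hypothesis.

(The arXiv statement has "$d\ge3$" for cubes. This is a misprint for $d=3$: the algorithms are three-dimensional, and the same paper proves Diameter-3 OV-hard for $d=4$.)

Zhang [6] has since obtained subquadratic algorithms for unit cubes for every fixed $k$, through VC-dimension bounds and the framework of [4]. For $k=2,3$ they are slower than those of [3].

We prove the following.

**Theorem.** *In ℝ³:*

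1. *Diameter-2 for unit cubes can be solved deterministically in $\tilde O(n)$ time.*
2. *Diameter-3 for unit cubes can be solved deterministically in $\tilde O(n^{7/4})$ time.*
3. *Under the OV hypothesis, Diameter-3 for unit balls has no $O(n^{2-\varepsilon})$-time algorithm for any $\varepsilon>0$.*

**What is new.** We reuse two ideas from [3]. The first is to cut space into slabs modulo 1. The second is that a step between sets separated in two coordinates is decided by a single comparison. Lemma 1 gives a uniform version of the second idea, and our proof of part 1 is a condensed form of theirs.

The difficulty in [3] lies in the three-step walks that have no such step. There they are handled by a VC-dimension bound, an implicit pseudoline arrangement, oracles built from the diameter framework of [4], and multi-level cuttings. We replace all of this by one exchange argument (Lemma 2). It shows that few pairs of vertices depend on such walks, so these pairs can be checked one at a time. This also lowers the exponent from $25/13$ to $7/4$.

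For part 3 we keep the four-clique pattern of [3], which builds on [5]. A different placement of the balls removes the tilt angle and gives explicit rational centres.

**The only tool.** We use range trees [1, Chapter 5], with the minimum and maximum weight stored at each node. In any fixed dimension, $m$ weighted points can be preprocessed deterministically in $\tilde O(m)$ time for the following queries. Given an axis-parallel box, we can test it for emptiness or find its extreme weights in $\tilde O(1)$ time, and we can list its points with $\tilde O(1)$ delay per point. As in [3], the dimension will be a large constant, which we do not optimize.

## 2. Slabs and jumps

Let $V$ be the set of $n\ge2$ cube centres. Call two numbers *close* if they differ by at most 1. Write $u\sim v$ if $u$ and $v$ are close in all three coordinates, that is, if their cubes intersect. In particular $v\sim v$.

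A *$k$-walk* is a sequence $v_0\sim v_1\sim\dots\sim v_k$ in $V$. Let $N_k(v)$ be the set of endpoints of $k$-walks from $v$. These are the vertices at distance at most $k$ from $v$. Put $N=N_1$.

**Normalization.** If two centres differ by more than 3 in some coordinate, the diameter exceeds 3. So we may assume $V\subset[0,4)^3$.

On each axis, sort the vertices by fractional part, breaking ties by decreasing integer part and then arbitrarily. Replace the fractional parts, in this order, by $0,\frac1n,\dots,\frac{n-1}n$. This preserves the graph. Indeed, fractional parts matter only for numbers $j+\alpha$ and $j+1+\beta$ with consecutive integer parts. These are close exactly when $\beta\le\alpha$, that is, when the second precedes the first in our order.

**Slabs.** An axis $a$ and a nonempty interval $I=[\alpha,\beta)\subsetneq[0,1)$ define the *slab*
$$\{v\in\mathbb R^3: v_a\in I+\mathbb Z\}.$$
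Its *strips* are the intervals $I+j$ for $j\in\mathbb Z$, and its *gaps* are the intervals between successive strips. All strips and gaps are shorter than 1. If a number $w$ lies in a strip, then $w-1$ and $w+1$ lie in the previous and next strips. Hence:

> (∗) A number in a strip and a number in a gap are close if and only if the gap borders the strip.

A *frame* $\gamma=(X,Y,Z)$ consists of one slab for each axis. Put $V_\gamma=V\cap X\cap Y\cap Z$. A *cell* of $\gamma$ is a product of three intervals, each a strip or gap of the corresponding slab. At most $9^3$ cells meet $[0,4)^3$, and we ignore the others.

A step $u\sim v$ *crosses* a slab if exactly one of $u,v$ lies in it. The step is a *$\gamma$-jump* if it crosses at least two slabs of $\gamma$.

For vectors, $f>h$ means strict inequality in every coordinate.

**Lemma 1.** *Fix $k\in\{2,3\}$. For every frame $\gamma$ there are labels $f_\gamma,h_\gamma:V\to\mathbb R^{O(1)}$ such that, for all $p,s\in V$,*
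$$\text{no $k$-walk from $p$ to $s$ contains a $\gamma$-jump}\iff f_\gamma(p)>h_\gamma(s).$$
*For $k=2$, any single label can be computed in $\tilde O(1)$ time, after $\tilde O(n)$ preprocessing that does not depend on $\gamma$. For $k=3$, all labels for one frame can be computed in $\tilde O(n)$ time.*

*Proof.* Consider cells $A,B$ such that at least two slabs of $\gamma$ each contain exactly one of them. The $\gamma$-jumps are precisely the steps between such cells.

By (∗), closeness on those two axes is constant on $A\times B$. Discard the pair $(A,B)$ if it fails on either. Otherwise only the third axis $a$ matters. On that axis the sides of $A$ and $B$ are equal or disjoint. Put $\sigma=-1$ if the side of $A$ lies to the left of the side of $B$, and $\sigma=1$ otherwise. Then, for $u\in A$ and $v\in B$,
$$u\sim v\iff \sigma u_a\le\sigma v_a+1.$$

For each remaining pair $(A,B)$ and each $t\in\{1,\dots,k\}$, give the labels one coordinate:
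$$f(p)=\min\{\sigma u_a:u\in A\cap N_{t-1}(p)\},\qquad h(s)=\max\{\sigma v_a+1:v\in B\cap N_{k-t}(s)\}.$$
Here $\min\emptyset=10$ and $\max\emptyset=-10$ serve as $\pm\infty$. Then $f(p)\le h(s)$ holds exactly when some $k$-walk from $p$ to $s$ goes from $A$ to $B$ at step $t$. This proves the equivalence.

For $k=2$ the radii $t-1$ and $k-t$ are at most 1. Each value is therefore given by an extreme coordinate of $V$ in a box. Three range trees on $V$, weighted by the three coordinates, serve all frames.

For $k=3$ the radii are at most 2. A minimum over $N_2(p)$ is the minimum, over $q\in N(p)$, of the minima over $N(q)$, and likewise for maxima. So two rounds suffice, each building a range tree and making $n$ queries. ∎

## 3. Diameter 2 for cubes

Let $L=\lceil\log_2 n\rceil$. Use the frames whose three intervals are dyadic, with lengths in $\{2^{-1},\dots,2^{-L}\}$. Each vertex lies in $V_\gamma$ for exactly $L^3$ such frames, so all nonempty sets $V_\gamma$ can be listed in $\tilde O(n)$ time. Let $\bar\gamma$ be obtained from $\gamma$ by replacing each of the three intervals by its dyadic sibling.

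Any two distinct vertices satisfy $(p,s)\in V_\gamma\times V_{\bar\gamma}$ for some $\gamma$: on each axis, halve $[0,1)$ repeatedly until their fractional parts are separated.

For any $(p,s)\in V_\gamma\times V_{\bar\gamma}$, a 2-walk from $p$ to $s$ must cross all three slabs of $\gamma$ in two steps, so it contains a $\gamma$-jump. By Lemma 1, the distance from $p$ to $s$ exceeds 2 exactly when $f_\gamma(p)>h_\gamma(s)$.

For each $\gamma$ with $V_\gamma\neq\emptyset$, store the points $h_\gamma(s)$, $s\in V_{\bar\gamma}$, in a range tree. Then make one emptiness query for each $p\in V_\gamma$. The total time is $\tilde O(nL^3)=\tilde O(n)$. This proves part 1. ∎

## 4. Diameter 3 for cubes

Let $g=\lceil n^{1/4}\rceil$. Now use only the slabs with intervals $[j/g,(j+1)/g)$ for $0\le j<g$. Each contains $O(n/g)$ vertices, and there are $g^3$ frames. Each vertex $v$ lies in exactly one slab per axis. These three slabs form its frame $\gamma(v)$.

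Call a pair $(p,s)$ *hard* if no 3-walk from $p$ to $s$ contains a $\gamma(p)$-jump or a $\gamma(s)$-jump. A pair that is not hard is at distance at most 3.

**Lemma 2.** *Only $O(n^2/g)$ hard pairs are at distance at most 3.*

*Proof.* Let each vertex $v$ *mark* its own three slabs. In addition, for every cell $C$ of $\gamma(v)$ that meets $N(v)$ and for every axis, take the first and last vertices of $N(v)\cap C$ along that axis. Let $v$ mark the slabs of that axis containing them.

Each vertex marks $O(1)$ slabs, which together contain $O(n/g)$ vertices. So it suffices to show that, in every hard pair $(p,s)$ joined by a walk $p\sim q\sim r\sim s$, one of $p,s$ lies in a slab marked by the other. Suppose not. In particular, $p$ and $s$ share no slab.

*The shape of the walk.* The walk leaves all three slabs of $p$, and each step crosses at most one of them. So each step leaves exactly one. Name the axes so that they are left in the order $x,y,z$, and write $\gamma(p)=(X,Y,Z)$ and $\gamma(s)=(X',Y',Z')$. Thus $q\in Y\cap Z$ and $r\in Z$.

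By the same argument from the other end, $r$ lies in two slabs of $s$ and $q$ lies in one. Distinct slabs of the same axis are disjoint, so
$$q\in X'\cap Y\cap Z,\qquad r\in X'\cap Y'\cap Z.$$

*The exchange.* Let $C$ be the cell of $\gamma(p)$ containing $q$, and let $C'$ be the cell of $\gamma(s)$ containing $r$. We consider the three axes in turn.

- **Axis $x$.** The numbers $q_x$ and $r_x$ are close and lie in strips of $X'$. These strips are therefore equal or successive, and some gap $J$ of $X'$ borders both.

  Since $p$ does not mark $X'$, the two $x$-extreme vertices of $N(p)\cap C$ lie outside $X'$, one on each side of $q$. Their $x$-coordinates are close to $q_x$, because the sides of $C$ are shorter than 1. By (∗), these coordinates lie in the two gaps of $X'$ bordering the strip of $q_x$, one in each.

  Let $q^*$ be the extreme vertex with $q^*_x\in J$. The $x$-side of $C'$ is the strip of $r_x$. So, by (∗), $q^*$ is close in $x$ to every point of $C'$.

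- **Axis $z$.** Both $q$ and $r$ lie in $Z$, which $s$ does not mark. The symmetric argument gives a vertex $r^*\in N(s)\cap C'$, outside $Z$, that is close in $z$ to every point of $C$.

- **Axis $y$.** The $y$-side of $C$ is a strip of $Y$. The $y$-side of $C'$ is a strip of $Y'$, so it lies within a gap of $Y$. Since $q\sim r$, this gap borders that strip. By (∗), every point of $C$ is close in $y$ to every point of $C'$.

Hence $p\sim q^*\sim r^*\sim s$. But $q^*$ lies in both $Y$ and $Z$, while $r^*$ lies in neither. So the middle step is a $\gamma(p)$-jump, which contradicts the hardness of $(p,s)$. ∎

The algorithm lists the hard pairs and tests each one.

**Testing a hard pair.** Let $W(p)$ be the set of $O(n/g)$ vertices that share a slab with $p$, and let
$$R(p)=\{r\in W(p): p\sim q\sim r\text{ for some }q\in W(p)\}.$$
Compute $R(p)$ by building a range tree on $N(p)\cap W(p)$ and querying it for each $r\in W(p)$. Then store $R(p)$ in a range tree. Over all $p$ this takes $\tilde O(n^2/g)$ time.

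If $(p,s)$ is hard and $p\sim q\sim r\sim s$, then the first two steps leave at most two of the three slabs of $p$. Thus $q,r\in W(p)$, and so $r\in R(p)$. Consequently a hard pair is at distance at most 3 if and only if $N(s)\cap R(p)\ne\emptyset$. This is a single emptiness query.

**Listing the hard pairs.** Compute the labels of Lemma 1, with $k=3$, for all frames. This takes $\tilde O(g^3n)$ time. A pair $(p,s)\in V_\gamma\times V_{\gamma'}$ is hard exactly when
$$(f_\gamma(p),f_{\gamma'}(p))>(h_\gamma(s),h_{\gamma'}(s)).$$
For each pair of frames, store the right-hand vectors in a range tree and make a reporting query for each $p\in V_\gamma$. Apart from $\tilde O(1)$ time per reported pair, this costs
$$\sum_{\gamma,\gamma'}\tilde O\big(1+|V_\gamma|+|V_{\gamma'}|\big)=\tilde O(g^3n).$$

Test each hard pair as soon as it is reported. Answer *no* at the first pair at distance greater than 3, and answer *yes* if there is none. By Lemma 2, only $O(n^2/g)$ pairs are reported. The total time is
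$$\tilde O(g^3n+n^2/g)=\tilde O(n^{7/4}).$$
This proves part 2. ∎

## 5. Diameter 3 for balls

Let $a_1,\dots,a_M$ and $b_1,\dots,b_M$ in $\{0,1\}^d$ be an OV instance. We use balls of diameter 1, so two centres are adjacent when their Euclidean distance is at most 1.

Put $m=\max(M,d)$, $\tau=1/(16m^4)$ and $\eta=\tau^3$. Note that $4m\eta<\tau^2$. For $k=1,\dots,d$, let $t=k\tau\le1/16$ and define
$$y_k=\frac{2t}{1+t^2},\qquad z_k=\frac{2t^2}{1+t^2}.$$
These numbers satisfy
$$y_k^2+(1-z_k)^2=1,\qquad (2z_k)^2\le16m^4\tau^4=\eta,\qquad |y_k-y_l|\ge\tau\quad(k\ne l).\tag{1}$$
The last inequality holds because $2t/(1+t^2)$ has derivative at least 1 on $[0,1/16]$.

Create four groups of centres.

| Group | Centre | Created for | Anchor |
|---|---|---|---|
| 1 | $P_i=(i\eta,\ 0,\ 1)$ | every $i$ | $(0,0,1)$ |
| 2 | $Q_{ik}=(i\eta,\ y_k,\ z_k)$ | $a_i[k]=1$ | $(0,0,0)$ |
| 3 | $R_{jk}=(1-j\eta,\ y_k,\ -z_k)$ | $b_j[k]=1$ | $(1,0,0)$ |
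| 4 | $S_j=(1-j\eta,\ 0,\ -1)$ | every $j$ | $(1,0,-1)$ |

Since $y_k\le1/8$ and $z_k,m\eta\le1/128$, each centre is within $1/5$ of its anchor. So each group is a clique. Anchors of nonconsecutive groups are at distance at least $\sqrt2>1+2/5$, so there are no edges between such groups.

It remains to find the edges between consecutive groups. By (1),
$$\|P_i-Q_{i'k}\|^2=1+(i-i')^2\eta^2,\qquad \|S_j-R_{j'k}\|^2=1+(j-j')^2\eta^2.$$
These pairs are adjacent exactly when $i=i'$ and $j=j'$, respectively. Finally,
$$\|Q_{ik}-R_{jl}\|^2=\big(1-(i+j)\eta\big)^2+(y_k-y_l)^2+(z_k+z_l)^2.$$
The first term lies between $1-4m\eta$ and $1-\eta$. If $k=l$, the sum is at most $(1-\eta)+\eta=1$. If $k\ne l$, it is at least $1-4m\eta+\tau^2>1$.

Thus $P_i$ and $S_j$ are at graph distance at most 3 exactly when there is a path $P_i,Q_{ik},R_{jk},S_j$. This happens exactly when $a_i$ and $b_j$ are not orthogonal. In particular, an orthogonal pair forces the diameter above 3.

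Conversely, suppose there is no orthogonal pair, and let $u$ lie in an earlier group than $v$. Choose one of the paths above, starting at $u$ if $u$ is in group 1 and ending at $v$ if $v$ is in group 4. If $u$ or $v$ lies in a middle group, it reaches the path by at most one clique edge, and it skips at least one edge at its own end of the path. So $u$ and $v$ are at distance at most 3.

The diameter is therefore at most 3 if and only if there is no orthogonal pair. The construction has $O(Md)$ centres, with rational coordinates of $O(\log(Md))$ bits, and takes $\tilde O(Md)$ time. An $O(n^{2-\varepsilon})$-time algorithm for Diameter-3, with $0<\varepsilon<1$, would solve OV in $O((Md)^{2-\varepsilon})$ time. This proves part 3. ∎
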